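\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}
\title[Sidki's recursive rings]{Sidki's two recursive rings of matrices---Short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Sidki's theorems on two rings of
recursive matrices. The first ring is free. In the second, each non-zero
monomial, with one exception, has a shorter non-zero parent word. A single
inequality between the weights of a word and of its parent yields both the
identity $w^{5}=0$ for monomials and the Gelfand-Kirillov dimension
$1+\log 2/\log \alpha$, where $\alpha$ is the golden ratio. The defining
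relators form one chain of parents.
\end{abstract}

\maketitle

\section{Introduction}

Rings defined by matrix recursions arose from the study of groups acting on
rooted trees \cite{sid97}, \cite{bar06}. In \cite{sid09}, S. Sidki examined two
such rings and established the following results.

\begin{theorem}
The recursive matrices $s=\mat{1}{0}{0}{2s}$, $t=\mat{0}{2s}{0}{2t}$ are free
generators of the ring $R_{1}$ which they generate over $\mathbb{Z}$.
\end{theorem}

\begin{theorem}
The ring $R_{2}$ generated over $\mathbb{Z}$ by the recursive matrices
$s=\mat{0}{0}{1}{0}$, $t=\mat{0}{t}{0}{s}$ has the following properties.

\noindent (i) Every element $w$ of the multiplicative semigroup generated by
$s,t$ satisfies $w^{5}=0$, and some element has $w^{4}\neq 0$.

\noindent (ii) $R_{2}\cong \langle \sigma ,\tau \mid u_{i}=0\ (i\geq 1)\rangle$,
where $\lambda$ is the substitution $\sigma \rightarrow \tau$,
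$\tau \rightarrow \sigma \tau$ and
\[
u_{1}=\sigma ^{2},\qquad u_{2i}=\tau \,(u_{2i-1})^{\lambda },\qquad
u_{2i+1}=(u_{2i})^{\lambda }.
\]

\noindent (iii) $R_{2}$ has Gelfand-Kirillov dimension
$1+\frac{\log 2}{\log \alpha }$, where $\alpha =\frac{1+\sqrt{5}}{2}$.
\end{theorem}

Theorem 2 is the main result of \cite{sid09}. Part (i) is obtained there by
following five families of products through the recursion and evaluating a list
of initial cases. Part (iii) is obtained by classifying the words which extend
on the left in two ways, computing their lengths in a metabelian group of affine
maps, and counting Fibonacci representations. We replace the first argument by
one induction, and the second by the recurrence $g_{n+2}=2g_{n+1}+4g_{n}$. Both
rest on the inequality (\ref{weights}) below.

Several ingredients are known. Lemmas 1 and 2, Proposition 2 and the example
$tst^{2}s$ are due to Sidki and are proved again here. The proofs of Theorem 1
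and of Theorem 2 (ii) are condensed forms of his. Weights which the recursion
multiplies by $\alpha$ were used by V. Petrogradsky for the Fibonacci Lie
algebra \cite{petro06}; see also L. Bartholdi \cite{bar15}. Petrogradsky and
I. Shestakov \cite{ps13} carried weight arguments over to a family of algebras
generalizing $R_{2}$. (We have not seen the full text of \cite{ps13}, and our
comparisons are with \cite{sid09}, the only complete proof of Theorem 2 known to
us.) Bounding a repetition by undoing a substitution is a standard method in
combinatorics on words; see \cite{krieger}. None of these works is needed to
follow the proofs.

\section{Recursive matrices over the binary tree}

Let $E=\prod_{n\geq 0}M_{2^{n}}(\mathbb{Q})$. An element $L=(L_{n})$ of $E$ has
a \emph{scalar part} $L_{0}$. Cutting every $L_{n+1}$ into four blocks of size
$2^{n}$ produces four elements of $E$, which form the \emph{matrix} of $L$. This
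gives a ring isomorphism
\[
E\cong \mathbb{Q}\times M_{2}(E).
\]
The formulas in the theorems prescribe the matrices of $s$ and $t$; that is,
they express $s_{n+1},t_{n+1}$ in terms of $s_{n},t_{n}$. As in \cite{sid09},
the scalar parts are $s_{0}=1$, $t_{0}=0$ for $R_{1}$ and $s_{0}=t_{0}=0$ for
$R_{2}$. In particular, an element of $R_{2}$ is zero if and only if its matrix
is zero.

\section{The free ring}

\noindent \textbf{Proof of Theorem 1.}
Let $K$ be the space of non-commutative rational polynomials $p(\sigma ,\tau )$,
constant terms allowed, such that $p(s,t)=0$. The generators are upper
triangular, so the lower right entry of $p(s,t)$ is $p(2s,2t)$. Hence $K$ is
invariant under $p\rightarrow p(2\sigma ,2\tau )$. This map acts in degree $n$
as the scalar $2^{n}$. As these scalars are distinct, $K$ contains the
homogeneous components of its elements.

Suppose $K\neq 0$ and take a non-zero homogeneous $p\in K$ of least degree $n$.
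Write
\[
p=c\,\sigma ^{n}+\sum_{0\leq i<n}\sigma ^{n-1-i}\,\tau \,p_{i},
\]
with $p_{i}$ homogeneous of degree $i$. The first row of $p(s,t)$ is
\[
\Big( c,\ \ 2s\sum_{0\leq i<n}2^{i}p_{i}(s,t)\Big) .
\]
Each $s_{k}$ is diagonal with non-zero diagonal entries, so $s$ is invertible in
$E$. Therefore $c=0$ and $\sum 2^{i}p_{i}\in K$. Then every $p_{i}$ lies in $K$,
and is zero by the choice of $n$. Thus $p=0$, a contradiction. \qed

\section{The monomial ring}

From now on $s,t$ are the generators of $R=R_{2}$. Note that $s\neq 0$,
$t\neq 0$ and $s^{2}=0$.

We work with words in the letters $s,t$, including the empty word $1$. The sign
$\equiv$ means equality letter by letter, while $w=0$ means that the value of
$w$ in $E$ is zero. Subwords consist of consecutive letters. The substitution
$\lambda :s\rightarrow t,\ t\rightarrow st$ is applied to words, not to their
values.

Let $|w|$ be the length of $w$, and let $\wt{w}$ be its \emph{weight}, in which
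each $s$ counts $1$ and each $t$ counts $\alpha$. Since $1+\alpha =\alpha ^{2}$,
\[
\wt{w^{\lambda }}=\alpha \wt{w}.
\]
Only finitely many words lie below a given weight, so we may use induction on
weight.

\subsection{The parent of a word}

Call a word \emph{regular} if it contains $t$ and does not contain $s^{2}$.
Every non-zero word other than $1$ and $s$ is regular. On cutting after each
letter $t$, we see that the regular words are exactly the words
\begin{equation}
w\equiv s^{a}\,t\,v^{\lambda }s^{b}\qquad (a,b\in \{0,1\},\ v\text{ any word}),
\label{form}
\end{equation}
and that $w$ determines $a,b,v$. Define the \emph{parent} of $w$ to be
\[
w^{\prime }\equiv t^{a}v.
\]
Thus the \emph{children} of a word $x$ are
\begin{equation}
tx^{\lambda },\ \ tx^{\lambda }s\qquad \text{and, if $x$ begins with $t$, also}
\qquad x^{\lambda },\ \ x^{\lambda }s.  \label{children}
\end{equation}
The first two begin with $t$ and the last two with $s$. A parent is lighter than
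its children. More precisely, (\ref{children}) shows that
$0\leq \wt{w}-\alpha \wt{w^{\prime }}\leq \alpha +1$. As
$\alpha +1=\alpha ^{4}-\alpha ^{3}$, this reads
\begin{equation}
\alpha \wt{w^{\prime }}\ \leq \ \wt{w}\ \leq \
\alpha \left( \wt{w^{\prime }}+\alpha ^{3}\right) -\alpha ^{3}.
\label{weights}
\end{equation}

\begin{lemma}
For every word $v$,
\begin{align*}
tv^{\lambda }&=\mat{0}{tv}{0}{sv}, & tv^{\lambda }s&=\mat{tv}{0}{sv}{0},\\
stv^{\lambda }&=\mat{0}{0}{0}{tv}, & stv^{\lambda }s&=\mat{0}{0}{tv}{0}.
\end{align*}
The words displayed in the matrix of a regular word $w$ are lighter than $w$,
except for the entry $t$ in the first row of $t$.
\end{lemma}

\begin{proof}
The matrices of $t$ and of $st=\mat{0}{0}{0}{t}$ are upper triangular, with
lower right entries $s$ and $t$. So the second row of $v^{\lambda }$ is $(0,v)$,
which gives the first formula. The others follow on multiplying by $s$. Finally,
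for $w$ as in (\ref{form}),
\[
\wt{sv}<\wt{tv}=\alpha +\wt{v}\leq \alpha +\alpha \wt{v}+a+b=\wt{w},
\]
with equality only when $w\equiv t$.
\end{proof}

\begin{lemma}
If $w$ is a word and $sw=tw=0$, then $w=0$.
\end{lemma}

\begin{proof}
Let $w$ be a lightest counterexample. It is not $1$, so it is $s$ or is regular.
Let $r_{1},r_{2}$ be the rows of its matrix. The rows of $sw$ are $0,r_{1}$ and
those of $tw$ are $tr_{2},sr_{2}$. Hence $r_{1}=0$ and $sr_{2}=tr_{2}=0$. As
$w\neq 0$, the row $r_{2}$ has a non-zero entry, and this entry is a lighter
counterexample.
\end{proof}

\begin{proposition}
A regular word is zero if and only if its parent is zero.
\end{proposition}

\begin{proof}
Write $w$ as in (\ref{form}) and use Lemma 1. If $a=1$, then $w=0$ means $tv=0$.
If $a=0$, then $w=0$ means $sv=tv=0$, which by Lemma 2 is equivalent to $v=0$.
\end{proof}

For example, $t^{3}=0$, since the parent of $t^{3}$ is $s^{2}$.

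\begin{proposition}
The values of distinct non-zero words are linearly independent.
\end{proposition}

\begin{proof}
A word is determined by any one of the words displayed in its matrix, together
with the position of that entry. Indeed, in Lemma 1 the column gives $b$, the
row and the first letter of the entry give $a$, and the remaining letters give
$v$. The entry $1$ occurs only for the word $1$, on the diagonal, and for the
word $s$, off the diagonal.

Suppose there is a linear relation, with non-zero coefficients, among distinct
non-zero words. Choose one whose heaviest word $w$ is as light as possible. The
matrix of $c_{0}+c_{1}s+c_{2}t$ has $c_{0},c_{1},c_{2}t$ among its entries, so
$1,s,t$ are independent and $\wt{w}>\alpha$. By Lemma 1, all the words displayed
in the matrices of the terms are then lighter than $w$. Read the relation in a
position where $w$ has a non-zero entry, and discard the terms which vanish.
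What remains is a non-empty relation among distinct non-zero words lighter than
$w$, a contradiction.
\end{proof}

\subsection{Fifth powers}

The parent of a power need not be a power, so we consider subwords of powers.

\begin{proposition}
Let $w$ be a word containing $t$, and let $x$ be a non-zero subword of a power
of $w$. Then
\[
\wt{x}+\alpha ^{3}\leq (2+\alpha ^{2})\wt{w}.
\]
\end{proposition}

\begin{proof}
We use induction on $\wt{w}$. If $\wt{x}\leq 2\wt{w}$, the inequality holds
because $\alpha \leq \wt{w}$.

Suppose $\wt{x}>2\wt{w}$. Then $x$ contains every cyclic shift of $w$; in
particular, $x$ is regular. Shifting $w$ cyclically changes neither its weight
nor the set of subwords of its powers, so we may assume that $w$ ends in $t$.
Being a subword of $x$, it does not contain $s^{2}$, and so
$w\equiv z^{\lambda }$ for some word $z$. This word contains $t$, for otherwise
$w$ would be a power of $t$ and $x$ would contain $t^{3}=0$.

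Now $x\equiv s^{a}tv^{\lambda }s^{b}$ lies in some $(z^{k})^{\lambda }$. The
latter is a product of blocks $s^{\lambda }\equiv t$ and
$t^{\lambda }\equiv st$, and the blocks end exactly at the letters $t$.
Therefore the part $v^{\lambda }$ of $x$ consists of whole blocks, and if $a=1$
the block before it is $st$. So $x^{\prime }\equiv t^{a}v$ is a subword of
$z^{k}$, and it is non-zero by Proposition 1. By (\ref{weights}) and induction,
\[
\wt{x}+\alpha ^{3}\leq \alpha \left( \wt{x^{\prime }}+\alpha ^{3}\right)
\leq (2+\alpha ^{2})\,\alpha \wt{z}=(2+\alpha ^{2})\wt{w}. \qedhere
\]
\end{proof}

\noindent \textbf{Proof of Theorem 2 (i).}
Since $2+\alpha ^{2}<5$, we have $w^{5}=0$ whenever $w$ contains $t$. Any other
non-empty word is a power of $s$ and has square zero. On the other hand, in the
sequence
\[
s,\qquad t^{2},\qquad (ts)^{3},\qquad (tst)^{3}ts,\qquad (tst^{2}s)^{4}
\]
each word is the parent of the next: the first step is
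$x\rightarrow tx^{\lambda }$ and the others are $x\rightarrow tx^{\lambda }s$.
By Proposition 1, $(tst^{2}s)^{4}\neq 0$. \qed

\subsection{Defining relations of $R$}

Write the words $u_{i}$ in the letters $s,t$. They begin with $s$ for odd $i$
and with $t$ for even $i$. By (\ref{children}), the parent of $u_{i+1}$ is
$u_{i}$.

\medskip
\noindent \textbf{Proof of Theorem 2 (ii).}
By Proposition 2, the kernel of the map $\sigma \rightarrow s$,
$\tau \rightarrow t$ from the free ring onto $R$ is spanned by the words whose
value is zero. As $u_{1}=0$, Proposition 1 gives $u_{i}=0$ for all $i$. It
remains to show that every word $w$ with $w=0$ contains some $u_{i}$.

If $w$ does not contain $u_{1}\equiv s^{2}$, then it has the form (\ref{form}).
Its parent $t^{a}v$ is zero and, by induction on weight, contains some $u_{i}$.
If $i$ is even, then $u_{i+1}\equiv u_{i}^{\lambda }$ lies in
$(t^{a}v)^{\lambda }$, which is a subword of $w$. If $i$ is odd, then $u_{i}$
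begins with $s$ and so lies in $v$. In $tv^{\lambda }$ the image of each letter
of $v$ is preceded by a $t$, so $w$ contains
$tu_{i}^{\lambda }\equiv u_{i+1}$. \qed

\subsection{Generations and growth of $R$}

Let $G_{0}=\{1,s\}$ and let $G_{n+1}$ be the set of children of the words in
$G_{n}$. By Proposition 1, a word is non-zero exactly when taking parents
repeatedly leads from it to $1$ or $s$. Hence the \emph{generations} $G_{n}$
partition the set of non-zero words. Let $g_{n}$ be the number of words in
$G_{n}$.

\begin{lemma}
(i) $(2\alpha )^{n}\leq g_{n}\leq 2(2\alpha )^{n}$ for all $n\geq 0$.

\noindent (ii) If $n\geq 1$ and $w\in G_{n}$, then
$\alpha ^{n-1}\leq |w|\leq \alpha ^{n+4}$.
\end{lemma}

\begin{proof}
(i) By (\ref{children}), exactly $2g_{n}$ words of $G_{n+1}$ begin with $t$.
Every word has two children, and those which begin with $t$ have two more. So
\[
g_{n+2}=2g_{n+1}+4g_{n},\qquad g_{0}=2,\quad g_{1}=4.
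\]
The sequence $(2\alpha )^{n}$ satisfies the same recurrence, and the bounds hold
for $n=0,1$.

(ii) The words of $G_{1}$ weigh at least $\alpha$ and those of $G_{0}$ at most
$1$. Iterating (\ref{weights}) gives
\[
\alpha ^{n}\leq \wt{w}\leq \alpha ^{n}(1+\alpha ^{3})-\alpha ^{3}<\alpha ^{n+4}.
\]
Now use $|w|\leq \wt{w}\leq \alpha |w|$.
\end{proof}

\noindent \textbf{Proof of Theorem 2 (iii).}
Let $\gamma (N)$ be the rank of the span in $R$ of the monomials of length at
most $N$, so that the Gelfand-Kirillov dimension is
$\limsup \log \gamma (N)/\log N$. By Proposition 2, $\gamma (N)$ is the number
of non-zero words $w$ with $1\leq |w|\leq N$. Let
$\alpha ^{k}\leq N<\alpha ^{k+1}$, with $k\geq 5$. By Lemma 3, these words
include all of $G_{k-4}$ and lie in $G_{0}\cup \dots \cup G_{k+1}$, whence
\[
(2\alpha )^{k-4}\leq \gamma (N)\leq 2\sum_{n=0}^{k+1}(2\alpha )^{n}
\leq (2\alpha )^{k+2}.
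\]
Put $d=1+\frac{\log 2}{\log \alpha }$. Then $\alpha ^{d}=2\alpha$, and so
\[
(2\alpha )^{-5}N^{d}\leq \gamma (N)\leq (2\alpha )^{2}N^{d}.
\]
Thus $R$ has growth of type $N^{d}$, and its Gelfand-Kirillov dimension is $d$.
\qed

\section{Closing comments}

The constant $2+\alpha ^{2}=3+\alpha$ in Proposition 3 cannot be lowered. Start
from $(w,x)=(t,t^{2})$ and iterate
$(w,x)\rightarrow (w^{\lambda },tx^{\lambda }s)$. At every stage $x$ is
non-zero, $xt$ is a subword of a power of $w$, and the inequality is an
equality. For comparison, F. Mignosi and G. Pirillo \cite{mp92} showed that the
supremum of the exponents of repetitions in the infinite Fibonacci word is
$2+\alpha$.

The exponent $d$ had been found earlier by Bartholdi and I. Reznykov
\cite{br08} for a closely related automaton semigroup, by means of a complete
rewriting system and a normal form in Fibonacci words. For $R_{2}$ it has a
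direct meaning: from one generation to the next, the number of words grows by a
factor of about $2\alpha$ and their length by a factor of about $\alpha$.

\end{document}
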